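# Optimal quantization of binary-input channels in O(M log log K) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurkoski and Yagi showed that a K-level quantizer maximizing mutual information for a binary-input channel with M outputs can be found in O(M³) time. For outputs ordered by likelihood ratio, the best bound known is O(M log K), which follows from a recent algorithm of Chi and Lian for fixed-link shortest paths in Monge graphs. We give an exact Las Vegas algorithm with expected time O(M log log K) and linear space. It applies to every Monge graph. We also prove that deterministic algorithms for general n-node Monge graphs need Ω(n log n / log log n) weight queries, so randomization is necessary in that generality.

## 1. Introduction

A channel has binary input X with a given distribution, and output Y ∈ {1,…,M}. Given 1 ≤ K < M, we want a quantizer Y ↦ Z ∈ {1,…,K}, possibly stochastic, that maximizes I(X;Z). As in [1], the outputs are listed in order of likelihood ratio; Section 6 discusses sorting. Put

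$$h=\min\{K,\;M-K\}.$$

As in earlier work, arithmetic, comparisons and logarithms have unit cost. Drawing a uniform random index also has unit cost.

### Previous results

Kurkoski and Yagi [1] reduced the problem to finding a shortest path with exactly K links. Iwata and Ozawa [2] exploited the Monge inequality satisfied by the link weights; see also [3]. General algorithms for Monge graphs therefore apply, and they give the last four rows below.

| Source | Time |
|---|---|
| Kurkoski and Yagi [1] | $O(K(M-K)^2)$, cubic in the worst case |
| Iwata and Ozawa [2] | $O(K(M-K))$ |
| Aggarwal, Schieber and Tokuyama [4] | $O(M\sqrt{K\log M}+M\log M)$ |
| Schieber [5] | $M\,2^{O(\sqrt{\log K\log\log M})}$ for $K=\Omega(\log M)$ |
| Wan [6] | $O(\sqrt{MK(M-K+1)\log(M-K+1)})$ |
| Chi and Lian, November 2026 [7] | $O(M\log(h+1))$ |

### New results

**Theorem 1.** There is a randomized algorithm that always returns an optimal K-level quantizer, uses O(M) space, and has expected running time

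$$O\big(M\log\log(h+3)\big).$$

For every 0 < δ ≤ 1/4, its running time is O(M log log(h/δ)) with probability at least 1−δ. Its worst-case running time is O(M log(h+1)).

A *Monge graph* has nodes 0,…,n and a link of real weight w(i,j) for every i < j, with

$$w(a,c)+w(b,d)\le w(a,d)+w(b,c)\qquad(a<b<c<d).\tag{1}$$

Each weight can be queried in constant time. The *k-link problem* asks for a minimum-weight path from 0 to n with exactly k links.

**Theorem 2.** For 1 ≤ k < n, the k-link problem can be solved with all the guarantees of Theorem 1, with n in place of M and h = min{k, n−k}.

This also improves the bound of [7] for exact k-means clustering of sorted points on a line.

**Theorem 3.** For infinitely many n there is a k = n^{1/2+o(1)} for which every deterministic algorithm for the k-link problem makes Ω(n log n / log log n) weight queries on some Monge graph.

Thus the algorithm of [7] is within a factor O(log log n) of the deterministic worst-case optimum, and Theorem 2 cannot be derandomized. Theorem 3 concerns algorithms that use only (1). It is not a lower bound for algorithms that exploit further properties of channels.

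### Approach and credit

Following [4, 8], we search for a charge per link at which an unconstrained shortest path has k links. Cutting the graph at a node changes the optimal link count by at most one. This fact is also the basis of [7], where blocks are merged in logarithmically many linear-time rounds.

We instead cut the graph so that the Δ remaining candidate charges are spread evenly over the blocks, and solve only a random sample of the blocks. Two pivots, chosen as in Floyd–Rivest selection [9], then reduce Δ to O(Δ^{4/5}) in linear time.

## 2. Theorem 2 implies Theorem 1

This reduction is known [1–3]; we include it for completeness.

Delete outputs of probability zero and merge outputs with equal posteriors. If at most K outputs remain, a lossless quantizer exists. Otherwise, by [1, Lemmas 1 and 3], some optimal quantizer is deterministic and partitions the ordered outputs into K nonempty intervals.

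Let $v_y=(\Pr[X=1,Y=y],\ \Pr[X=2,Y=y])$. For a nonzero $v=(v',v'')\in\mathbb R_{\ge0}^2$, put

$$\theta(v)=\frac{v'}{v'+v''},\qquad \phi(v)=(v'+v'')\,H_2(\theta(v)),$$

where $H_2$ is binary entropy. Define $w(i,j)=\phi(v_{i+1}+\dots+v_j)$. Prefix sums give each weight in constant time. A K-link path represents an interval quantizer, and its weight is H(X|Z) = H(X) − I(X;Z).

To check (1), let A, B, C be the sums of the $v_y$ over (a,b], (b,c], (c,d]. Then θ(A) < θ(B) < θ(C). Hence both θ(B) and θ(A+B+C) lie strictly between θ(A+B) and θ(B+C). So

$$B=s(A+B)+t(B+C),\qquad A+B+C=s'(A+B)+t'(B+C)$$

with nonnegative coefficients. Adding and using linear independence gives s+s′ = t+t′ = 1. Since φ is concave and positively homogeneous,

$$\phi(B)+\phi(A+B+C)\ge\phi(A+B)+\phi(B+C),$$

which is (1). ∎

## 3. Gains

For an interval I = [s,t] of nodes, write |I| = t−s. Let $f_I(j)$ be the minimum weight of a j-link path from s to t. The *gains* of I are the numbers

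$$\sigma_I(j)=f_I(j)-f_I(j+1),\qquad 1\le j<|I|,$$

counted with multiplicity. A path is *λ-shortest* if it is shortest between its endpoints after the charge λ is added to every link. We use four known facts.

* **(F1)** [4, 8] The gains $\sigma_I(j)$ are nonincreasing in j. Hence the link counts of λ-shortest paths across I are exactly the integers from $1+\#\{j:\sigma_I(j)>\lambda\}$ to $1+\#\{j:\sigma_I(j)\ge\lambda\}$.
* **(F2)** [10; 6, Theorem 3.1 and Lemma 3.2] Given λ, in O(|I|) time and space one can compute the least and greatest link counts of λ-shortest paths from s to every node of I. Within the same bounds one can find a λ-shortest s–t path with any prescribed count between the two extremes.
* **(F3)** [6, Lemma 3.4, and its mirror image] Neither extreme count decreases when the interval is enlarged.
* **(F4)** [11, 4] The values $f_I(1),\dots,f_I(j)$ can be computed in O(j|I|) time and O(|I|) space.

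We also use deterministic linear-time selection.

By (F1) and (F2), it suffices to find

$$\sigma^*=\sigma_{[0,n]}(k).$$

Indeed, we can then construct a σ\*-shortest path with k links in O(n) time. It is optimal because all k-link paths pay the same total charge.

A *ray* is a set of the form (λ,∞), [λ,∞), ∅ or ℝ. Let $N_W(I)$ be the number of gains of I in the ray W, with $N_W([s,s])=0$. The first assertion of the next lemma is the boundary lemma of [7] in our notation.

**Lemma 1.** If I is cut into consecutive blocks $I_1,\dots,I_B$, with adjacent blocks sharing an endpoint, then

$$0\le N_W(I)-\sum_i N_W(I_i)\le 2(B-1).$$

Also, $N_W([0,j+1])-N_W([0,j])\in\{0,1\}$.

*Proof.* Choose λ that is not a gain of any interval, such that a gain lies in W exactly when it exceeds λ. By (F1), every λ-shortest s–t path has $c(s,t)=1+N_W([s,t])$ links. Put c(s,s) = 0. Subpaths of λ-shortest paths are λ-shortest.

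Consider one cut z, with s < z < t, and a λ-shortest s–t path. If the path visits z, then c(s,z)+c(z,t) = c(s,t).

Otherwise it has a link (u,v) with u < z < v, preceded by x links and followed by y links. By (F3),

$$x\le c(s,z)\le x+1,\qquad y\le c(z,t)\le y+1,$$

while c(s,t) = x+y+1.

In both cases c(s,z)+c(z,t) is within one of c(s,t). This is the first assertion for B = 2, and induction gives the general case.

For the second assertion, let (u,j+1) be the last link of a λ-shortest path from 0 to j+1. Then c(0,j) ≤ c(0,j+1) = c(0,u)+1 ≤ c(0,j)+1. This proves it for j ≥ 1, and the case j = 0 is trivial. ∎

For −∞ ≤ α < β ≤ ∞, write U = [β,∞) and V = (α,∞). The number of gains of I in (α,β) is

$$D(I)=N_V(I)-N_U(I).$$

**Lemma 2.** The gains of I in (α,β) can be listed in O((D(I)+1)|I|) time and O(|I|) space.

*Proof.* We use the chord method of Eisner and Severance [12]. The required gains are $\sigma_I(p),\dots,\sigma_I(q-1)$, where $p=1+N_U(I)$ and $q=1+N_V(I)$. Obtain p, q, $f_I(p)$ and $f_I(q)$ from (F2). An infinite endpoint corresponds to the single-link path or to the path through all nodes.

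If p < q, let

$$\lambda=\frac{f_I(p)-f_I(q)}{q-p},$$

the mean of the required gains. Compute the least link count p′ of a λ-shortest path, together with $f_I(p')$.

If p′ ≤ p, none of the required gains exceeds their mean, so all equal λ. Otherwise p < p′ < q, because $\sigma_I(q-1)\le\lambda$. In that case recurse on (p,p′) and (p′,q).

The recursion tree has at most q−p leaves, and each call takes O(|I|) time. ∎

## 4. Proof of Theorem 2

A *bracket* is an open interval (α,β) containing σ\*. Its *size* is Δ = D([0,n]).

To *test* a number λ in the bracket, use (F2) to count the gains of [0,n] that exceed λ and those that are at least λ. In O(n) time this decides whether σ\* is smaller than, equal to, or larger than λ. In case of equality the search ends. Otherwise λ replaces one endpoint of the bracket.

Brackets change only through tests. Random choices therefore affect the running time but never the correctness.

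### 4.1 The initial bracket

**Lemma 3.** In O(n) time we can find σ\* or a bracket of size at most 3h².

*Proof.* **Case h = k.** If n ≤ 2k², use the bracket ℝ. Otherwise cut [0,n] into k² blocks of nearly equal lengths, each between 2 and 2n/k².

Compute the largest gain of every block, and select k blocks for which it is greatest. In each selected block compute the k largest gains, or all gains if there are fewer. By (F4), the total time is O(n + k·k·n/k²) = O(n).

Let λ be the kth largest of the gains computed in the selected blocks. Every other block gain is at most λ. So the blocks have at least k gains that are at least λ, and at most k−1 that exceed λ. Lemma 1 gives σ\* ≥ λ and

$$N_{(\lambda,\infty)}([0,n])\le k-1+2(k^2-1)\le 3k^2.$$

Test λ.

**Case h = n−k.** Now σ\* is the hth smallest gain of [0,n]. If n ≤ 3h, use ℝ. Otherwise, for 0 < x < n, let γ(x) be the only gain of [x−1,x+1]. Let λ be the (3h)th smallest of these numbers.

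For a charge μ that is not a gain of any interval, (F1) shows that a μ-shortest 0–n path omits exactly as many nodes as [0,n] has gains below μ.

Take μ just below λ. An omitted node x lies strictly inside a link that is itself μ-shortest. By (F3), the link (x−1,x+1) is then μ-shortest, so γ(x) < λ. Hence [0,n] has fewer than 3h gains below λ.

Take μ just above λ. Whenever γ(x) ≤ λ, the path must omit one of x−1, x, x+1. It therefore omits at least h nodes, so σ\* ≤ λ. Test λ. ∎

### 4.2 Balanced blocks

Fix a bracket (α,β) of size Δ. For a ray W, let G(W) be the number of gains of [0,n] in W ∩ (α,β).

**Lemma 4.** Let C ≥ 6 be an integer and b = ⌈Δ/C⌉. In O(n) time we can cut [0,n] into B < 2b blocks with the following properties.

1. Every block I has |I| ≤ 2n/b and D(I) ≤ 2C.
2. For every ray W, the total number $\widetilde G(W)$ of block gains in W ∩ (α,β) satisfies $|\widetilde G(W)-G(W)|\le4b$.

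*Proof.* Compute g(j) = D([0,j]) for all j by (F2). We have g(0) = 0 and g(n) = Δ. By Lemma 1, consecutive values of g differ by at most one.

For i = 1,…,b−1, cut at the first node where g equals iC. Each resulting piece [s,t] satisfies

$$D([s,t])\le g(t)-g(s)+2\le C+2,$$

by Lemma 1 applied to U and V.

Next cut at all multiples of ⌈n/b⌉ in (0,n). This adds at most b−1 cuts and gives the length bound.

A final block J is one of at most three intervals into which we can divide the earlier piece I containing it. Lemma 1 gives D(J) ≤ D(I)+4 ≤ C+6 ≤ 2C.

For property 2, rays are totally ordered by inclusion, so we may assume U ⊆ W ⊆ V. Then $G(W)=N_W([0,n])-N_U([0,n])$. Each of these two terms exceeds the corresponding sum over blocks by an amount in [0, 2(B−1)]. ∎

### 4.3 Shrinking the bracket

A multiset S ⊂ (α,β) with a weight ρ > 0 is an *E-summary* if

$$\big|\,\rho\,|S\cap W|-G(W)\,\big|\le E\quad\text{for every ray }W.$$

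**Lemma 5.** Given S, ρ and E, a procedure taking O(n+|S|) time returns σ\* or a bracket contained in the current one. If S is an E-summary, any bracket returned has size less than 4E+ρ.

*Proof.* Put $r=k-N_U([0,n])$, so that σ\* is the rth largest gain in the bracket. Write the elements of S as $s_1\ge s_2\ge\cdots$, and put

$$i=\lfloor (r-E)/\rho\rfloor,\qquad j=\lceil (r+E)/\rho\rceil.$$

Find $s_i$ and $s_j$ by selection. Test each one that exists and lies in the current bracket. Suppose that S is an E-summary and neither test finds σ\*.

*Upper endpoint.* If i ≥ 1, then $s_i$ exists, because ρ|S| ≥ Δ−E ≥ r−E. We have

$$G((s_i,\infty))\le\rho(i-1)+E<r.$$

So $\sigma^*\le s_i$, and $s_i$ becomes the upper endpoint. The number of gains discarded is

$$G([s_i,\infty))\ge\rho i-E>r-2E-\rho.$$

If i ≤ 0, then r−2E−ρ < 0. In both cases, more than r−2E−ρ gains are discarded from the top.

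*Lower endpoint.* If $s_j$ exists, then $G([s_j,\infty))\ge\rho j-E\ge r$. So $s_j$ becomes the lower endpoint, and

$$G((s_j,\infty))\le\rho(j-1)+E<r+2E.$$

If $s_j$ does not exist, then Δ ≤ ρ(j−1)+E < r+2E. In both cases, fewer than r+2E gains of the old bracket lie above the new lower endpoint.

Subtracting the two bounds proves the lemma. ∎

We use two kinds of rounds. Let Δ₀ be a sufficiently large absolute constant.

**Exact round.** Apply Lemma 4 with C = 64. By Lemma 2, we can list all block gains in the bracket in O(n) time. With ρ = 1 they form a 4b-summary. Lemma 5 leaves a bracket of size at most

$$16b+1\le\Delta/4+17.\tag{2}$$

**Sampled round**, for Δ ≥ Δ₀. Apply Lemma 4 with $C=\lfloor\Delta^{1/5}\rfloor$. Draw m = 8C³ blocks independently and uniformly, with replacement. List their gains in the bracket by Lemma 2, and let S be the resulting multiset. Apply Lemma 5 with ρ = B/m and E = 5b.

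Since b ≥ C⁴, listing takes O(m·C·n/b) = O(n) time for every outcome of the sampling. Also |S| ≤ 16C⁴ = O(n).

**Lemma 6.** With probability at least $1-\Delta^{-1}\exp(-\Delta^{1/6})$, a sampled round finds σ\* or leaves a bracket of size at most $\Delta^{9/10}$.

*Proof.* Fix a ray W. The quantity ρ|S ∩ W| is the mean of m independent variables in [0, 4Cb], each with expectation $\widetilde G(W)$. Hoeffding's inequality gives

$$\Pr\Big[\big|\rho|S\cap W|-\widetilde G(W)\big|>b\Big]\le2\exp\Big(-\frac{2mb^2}{(4Cb)^2}\Big)=2e^{-C}.$$

The blocks have at most 4Cb ≤ 8Δ gains in the bracket. So rays select at most 9Δ different subsets of these gains. By a union bound and Lemma 4, S is a 5b-summary except with probability at most

$$18\Delta e^{-C}\le\Delta^{-1}\exp(-\Delta^{1/6}).$$

When S is a 5b-summary, the new size is less than $20b+\rho\le21b\le\Delta^{9/10}$. Both numerical inequalities hold for Δ ≥ Δ₀. ∎

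### 4.4 The algorithm

1. Find the initial bracket by Lemma 3.
2. While Δ ≥ Δ₀, perform a sampled round and then an exact round.
3. List the gains of [0,n] in the final bracket by Lemma 2, and select σ\*.
4. Return a σ\*-shortest path with k links, using (F2).

If a test finds σ\*, go directly to step 4.

Steps 1, 3 and 4, and each iteration of step 2, take O(n) time. The space is O(n). By (2), every iteration at least halves Δ. This gives the worst-case bound O(n log(h+1)).

Fix δ and put $\Delta_1=\max\{\Delta_0,\ln^6(1/\delta)\}$. For each i ≥ 0, at most one iteration starts with $\Delta\in[2^i\Delta_1,2^{i+1}\Delta_1)$. Conditional on the past, its sampled round fails the conclusion of Lemma 6 with probability at most $\delta/(2^i\Delta_1)$. So with probability at least 1−δ, none of these rounds fails.

In that event, log Δ shrinks by a factor of at least 10/9 per iteration until Δ < Δ₁. This takes O(log log(h+3)) iterations. At most log₂Δ₁ further iterations follow. The total time is O(n log log(h/δ)).

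Taking δ = 1/(h+3), and using the worst-case bound on the exceptional event, gives expected time O(n log log(h+3)). This proves Theorems 2 and 1. ∎

## 5. Proof of Theorem 3

Notation in this section is independent of Section 4. The *length* of a link (u,v) is v−u, and its *head* is v.

The adversary maintains a narrow band of relevant link lengths. The algorithm must make Ω(n) queries in this band, or else the adversary can hide a reward at an unexamined node. Once these queries have been made, the adversary plants rewards that steer the optimum into a narrower band that has hardly been queried.

### 5.1 The instances

Let ε = 10⁻⁷, let R be a sufficiently large integer, and set

$$Q=2R^4+1,\qquad \ell=Q^{R+2},\qquad m=\ell^2,\qquad n=2Rm,$$

$$u_s=Q^{R+2-s},\qquad d_s=m/u_s=\ell Q^s\qquad(1\le s\le R+1).$$

Then R = Θ(log n / log log n). We show that εRn/4 queries are necessary. We may assume that the algorithm always makes fewer than Rn queries.

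A *kink of level s* is a pair (s,t), where t is a multiple of $u_s$ in $[\ell,\ell+u_1]$. A *band of level s* is an open interval between consecutive such multiples. A *centre* is the midpoint of a band. Since Q is odd, a centre is also the midpoint of a band of every deeper level.

Divide [0,n] into 2R *parts* of length m. Their boundaries form the set $X_0$ of *pins of level 0*; put $J_0=\mathbb R$. The adversary will choose nested bands $J_1\supset J_2\supset\cdots$, with $J_s$ of level s. It will also choose sets $X_s$ of nodes, the *pins of level s*, which are initially empty. The weights are

$$w(u,v)=\sum_{(s,t)}\mu_{s,t}\,(v-u-t)_+\;-\;\sum_{s=0}^{R}\pi_s\,\mathbf 1[\,v\in X_s,\ v-u\in J_s\,].\tag{3}$$

Order the coefficients as follows. First comes $\pi_0$. Then, for s = 1,2,…, come the $\mu_{s,t}$ in decreasing order of t, followed by $\pi_s$ if s ≤ R. The last coefficient is 1, and each other one is 4n² times the next.

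In all path weights below, the multiplier of each coefficient is an integer of absolute value at most n². Such weights therefore compare lexicographically in this order.

**These weights are Monge.** By summation, it suffices to show that

$$w(u,v+1)+w(u+1,v)-w(u,v)-w(u+1,v+1)\ge0\qquad(u+1<v).$$

A kink (s,t) contributes $\mu_{s,t}$ if v−u = t, and zero otherwise. Level-0 pins contribute zero. For s ≥ 1, level-s pins contribute at least $-2\pi_s$, and their contribution is negative only if v−u is an endpoint of $J_s$. In that case $\mu_{s,v-u}$ compensates.

### 5.2 Optimal link counts

For a centre c, define $w_c$ by replacing $(v-u-t)_+$ in (3) with $(t-(v-u))_+$ whenever t < c. This changes the weight of every k-link 0–n path by the same constant.

Split an interval of length D into j links. By convexity, the kink terms of $w_c$ are minimized by an *even split*, whose link lengths differ by at most one. Their total is then

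$$\psi_c(D,j)=\sum_{(s,t):\,t>c}\mu_{s,t}(D-jt)_+ +\sum_{(s,t):\,t<c}\mu_{s,t}(jt-D)_+ .$$

This is nonincreasing in j for j ≤ D/c and nondecreasing for j ≥ D/c. Fix a minimizer $\kappa_c(D)\in\{\lfloor D/c\rfloor,\lceil D/c\rceil\}$.

**Lemma 7.** Let $100d_1\le D\le m$, and let c and c′ be centres.

(a) If c < c′, then $\kappa_{c'}(D)\le\kappa_c(D)$.

(b) If c and c′ lie in the same level-s band and $D<d_s$, then $\kappa_{c'}(D)=\kappa_c(D)$.

(c) Suppose c lies in the middle half of a level-s band and $D\ge100d_s$. If |j−D/c| ≤ 2, then all link lengths of the even j-link split lie in that band.

(d) Suppose c lies in the middle half of a level-s band and is the midpoint of a level-(s+1) band. If $100d_s\le D\le d_{s+1}/2$ and the fractional part of D/c lies in [1/4, 3/4], then $\kappa_c(D)\ge D/c+1/4$.

*Proof.* (a) There is a kink between c and c′, so

$$\psi_{c'}(D,j)-\psi_c(D,j)=\sum_{(s,t):\,c<t<c'}\mu_{s,t}(jt-D)$$

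is strictly increasing in j. Hence no $j>\kappa_c(D)$ minimizes $\psi_{c'}(D,\cdot)$.

(b) The terms of levels at most s are the same for c and c′, and they take priority over the other terms. So it suffices to show that their sum has a unique minimizer.

The sum vanishes exactly when D/j lies in the closure of the band. This cannot hold for both j and j+1, since then

$$\frac Dj-\frac D{j+1}=\frac1D\cdot\frac Dj\cdot\frac D{j+1}\ge\frac{\ell^2}{D}>u_s.$$

So if the sum vanishes for some j, that j is the unique minimizer.

If it never vanishes, all its values are distinct. Indeed, it is strictly monotone in j on each side of the band. Counts on opposite sides involve disjoint nonempty sets of coefficients, so they cannot tie.

(c) Since c ≤ 2ℓ and j ≥ D/(2c),

$$|D/j-c|\le 2c/j\le 16\ell^2/D\le0.16\,u_s.$$

Rounding adds less than 1, and $0.16u_s+1<u_s/4$.

(d) Let j = ⌊D/c⌋. By (c), neither j nor j+1 has a nonzero term of level at most s. We have

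$$D/j-c\ge \frac{c}{4j}\ge\frac{c^2}{4D}>\frac{u_{s+1}}2.$$

So j has a positive term at the kink $(s+1,\ c+u_{s+1}/2)$. All positive terms for j+1 have t < c and level greater than s, so they come later in the order. Hence $\kappa_c(D)=j+1\ge D/c+1/4$. ∎

### 5.3 The invariants

The pins cut [0,n] into *segments*. A part is *free* if it has no interior pin.

Initially $J_1=(\ell,\ell+u_1)$, c is its midpoint, and all parts are free. Set

$$k=2R\,\kappa_c(m)=\Theta(R\ell)=n^{1/2+o(1)}.$$

There are R stages. Stage s increases c by at most $R^2u_{s+1}$. The total movement from stage s onward is therefore at most $2R^2u_s/Q\le u_s/4$.

The following invariants hold before stage s, and with s = R+1 at the end.

* **(I1)** c is the midpoint of $J_s$ and lies in the middle half of each of $J_1,\dots,J_{s-1}$.
* **(I2)** At most s−1 parts are not free. In each such part the interior pins have a common level s′ < s, and all segments have length at least $100d_{s'}$.
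* **(I3)** The sum of $\kappa_c(D)$ over all segments, where D is the segment's length, is k or k+1.
* **(I4)** At most εn/2 queries so far concern links whose length lies in $J_s$.

**Lemma 8.** Under (I1)–(I3), every optimal k-link path visits every pin.

*Proof.* Consider $w_c$-shortest 0–n paths with any number of links. Since $\pi_0$ has top priority, they visit all part boundaries. We can therefore treat each part separately.

In a part with interior pins of level s′, split each segment evenly into $\kappa_c(D)$ links. By Lemma 7(c), all link lengths lie in $J_{s'}$. So this path pays no kink term of level at most s′ and collects every pin reward in the part. By the priority order, every $w_c$-shortest path does the same, and in particular visits these pins. Among such paths, ours minimizes the kink terms, so it is shortest.

In a free part, an even split into $\kappa_c(m)$ or $\kappa_c(m)-1$ links pays no kink term at all. This follows from Lemma 7(c) at level R+1, since $m=Qd_{R+1}$.

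A free part exists, so by (I3) some $w_c$-shortest path has exactly k links. Every optimal k-link path is therefore $w_c$-shortest, and visits all pins. ∎

### 5.4 Stage s

Let ν be the number of segments of length at least $d_s$. If $\nu>u_s/10^4$, the stage is *idle*: let $J_{s+1}$ be the level-(s+1) band centred at c, and change nothing else. All invariants are preserved.

Otherwise the stage is *active*. Answer queries with the current weights until either at least εn queries have lengths in $J_s$, or the algorithm halts.

*Mark* the head of every queried link whose length lies in $J_s$. If the algorithm has halted, also mark the k+1 nodes of its output. At most 2εn nodes are marked.

**Step 1: move the centre.** Consider the R² level-(s+1) bands with midpoints $c+iu_{s+1}$, for 1 ≤ i ≤ R². One of them contains the lengths of at most n/R ≤ εn/2 queries. Let it be $J_{s+1}$, with midpoint c′. This gives (I1) and (I4).

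Let Σ be the sum of $\kappa_{c'}(D)$ over the segments. By Lemma 7(a), no segment's count has increased. The count of a free part has dropped by at least

$$m(1/c-1/c')-2\ge u_{s+1}/4-2\ge2.$$

By Lemma 7(b), only the ν long segments can change their counts. So the total drop is at most

$$n(1/c-1/c')+2\nu\le 2R^3u_{s+1}+u_s/5000\le u_s/1000.$$

With (I3), this gives

$$k-u_s/1000\le\Sigma\le k-1.\tag{4}$$

**Step 2: find candidate pins.** More than R parts are free, so some free part has at most 4εm marked interior nodes. Let $x_0$ be its left endpoint.

Given $x_i$, let $x_{i+1}$ be the first unmarked node y such that:

* $y\ge x_i+100d_s$;
* y is at least $100d_s$ before the right endpoint of the part;
* the fractional part of $(y-x_i)/c'$ lies in [1/4, 3/4].

Stop when there is no such node. The candidates $x_1,\dots,x_p$ divide the part into p+1 pieces.

Since ℓ < c′ ≤ 1.1ℓ, any 2ℓ consecutive integers include at least ℓ/4 that satisfy the fractional-part condition. Thus a piece of length D with z marked interior nodes satisfies

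$$D\le100d_s+2\ell+8z\le101d_s+8z,\tag{5}$$

except for the last piece, which satisfies $D\le201d_s+8z$. Summing gives

$$m\le101\,p\,d_s+201d_s+32\varepsilon m.$$

As $m=u_sd_s$ and $u_s\ge Q^2$, it follows that $p\ge u_s/200$.

**Step 3: restore the count.** At most $2u_s/Q$ pieces are longer than $d_{s+1}/2$. Lemma 7(d), with centre c′, applies to all the others among the first p pieces. Every piece has $\kappa_{c'}(D)>D/c'-1$, and the undivided part has $\kappa_{c'}(m)<m/c'+1$. Pinning all the candidates would therefore raise Σ by at least

$$\frac p4-\frac54\cdot\frac{2u_s}{Q}-2\ge\frac{u_s}{1000}.$$

Add $x_1,x_2,\dots$ to $X_s$ one at a time, and stop when Σ first reaches at least k. By (4), this happens, and at least one pin is added.

Each addition changes Σ by an integer of absolute value less than 3, since it involves three rounding errors, each less than 1. So the final value is k or k+1. After replacing c by c′, invariants (I2) and (I3) hold.

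**Consistency.** The only weights changed are those of links with length in $J_s$ and an unmarked head. None of these has been queried, so all earlier answers remain valid.

If the algorithm had halted, its output misses the new pins and is wrong by Lemma 8. So a correct algorithm does not halt in an active stage. By (I4), it makes at least εn/2 new queries in each one.

### 5.5 At least half of the stages are active

Call a segment created in stage s′ *stretched* if it is not the last segment of its part and has length at least $202d_{s'}$. By (5), its length is at most 16 times the number of its interior nodes marked in that stage. These segments are never subdivided later. Their total length over all stages is therefore at most 64εmR.

Let $\nu_s$ be the number of stretched segments of length at least $d_s$ at the end. Since the $d_s$ grow geometrically,

$$\sum_{s=1}^R\nu_sd_s\le2\cdot64\,\varepsilon mR.\tag{6}$$

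Consider an idle stage s. At most 2R of the segments of length at least $d_s$ are last in their parts. All the others are stretched, because $d_s\ge Qd_{s'}$ for s′ < s. Hence

$$\nu_s\ge \frac{u_s}{10^4}-2R\ge\frac{u_s}{2\cdot10^4},\qquad\text{so}\qquad \nu_sd_s\ge\frac{m}{2\cdot10^4}.$$

By (6), there are at most 256·10⁴·εR < R/2 idle stages.

The final weights form a Monge graph consistent with every answer given. On this graph the algorithm makes at least

$$\frac R2\cdot\frac{\varepsilon n}{2}=\Omega\!\left(\frac{n\log n}{\log\log n}\right)$$

queries. ∎

## 6. Unsorted outputs and open questions

Theorem 1, like all the earlier bounds in the table, is stated for outputs in likelihood-ratio order. This order is automatic for a finely quantized binary-input AWGN channel, and for any channel with a monotone likelihood ratio. Otherwise one sort is needed. For arbitrary real probabilities, comparison sorting costs O(M log M) and dominates the running time.

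For fixed-point probabilities the improvement survives sorting. Suppose that output y has transition probabilities $a_y/2^\omega$ and $b_y/2^\omega$, where the integers $a_y,b_y$ fit in O(1) machine words. Distinct values of $a_y/(a_y+b_y)$ differ by at least $2^{-2\omega-2}$. So the integer keys

$$\left\lfloor 2^{2\omega+2}\,a_y/(a_y+b_y)\right\rfloor$$

give the likelihood-ratio order. Han's algorithm [13] sorts such keys in O(M log log M) time and linear space using standard word operations. The total expected time, including sorting, is then O(M log log M).

We do not know whether O(M) expected time is possible on sorted input. We also do not know whether a deterministic algorithm can match Theorem 1 by using properties of channels beyond (1).

## References

1. B. M. Kurkoski and H. Yagi. Quantization of binary-input discrete memoryless channels. *IEEE Trans. Inf. Theory* 60 (2014). arXiv:1107.5637.
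2. K. Iwata and S. Ozawa. Quantizer design for outputs of binary-input discrete memoryless channels using SMAWK algorithm. *Proc. IEEE ISIT*, 2014.
3. X. He, K. Cai, W. Song and Z. Mei. Dynamic programming for sequential deterministic quantization of discrete memoryless channels. arXiv:1901.01659.
4. A. Aggarwal, B. Schieber and T. Tokuyama. Finding a minimum-weight k-link path in graphs with the concave Monge property and applications. *Discrete Comput. Geom.* 12 (1994).
5. B. Schieber. Computing a minimum weight k-link path in graphs with the concave Monge property. *J. Algorithms* 29 (1998).
6. J. Z. Wan. Finding a shortest M-link path in a Monge directed acyclic graph. arXiv:2408.00227.
7. S. Chi and J. Lian. A deterministic O(n log n) algorithm for fixed-link shortest paths in concave Monge graphs. arXiv:2611.37194.
8. W. W. Bein, L. L. Larmore and J. K. Park. The d-edge shortest-path problem for a Monge graph. Sandia National Laboratories, 1992.
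9. R. W. Floyd and R. L. Rivest. Expected time bounds for selection. *Commun. ACM* 18 (1975).
10. R. Wilber. The concave least-weight subsequence problem revisited. *J. Algorithms* 9 (1988).
11. A. Aggarwal, M. Klawe, S. Moran, P. Shor and R. Wilber. Geometric applications of a matrix-searching algorithm. *Algorithmica* 2 (1987).
12. M. J. Eisner and D. G. Severance. Mathematical techniques for efficient record segmentation in large shared databases. *J. ACM* 23 (1976).
13. Y. Han. Deterministic sorting in O(n log log n) time and linear space. *J. Algorithms* 50 (2004).
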